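# Invariant tori via averaging without hyperbolicity: existence, number, dynamics, and sharpness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorems of Krylov, Bogoliubov, Mitropolsky, and Hale, and their higher order extensions, produce an invariant torus from a hyperbolic limit cycle of the guiding system. We remove the hyperbolicity assumption. In any dimension, a cycle of finite multiplicity and nonzero Brouwer index gives a smooth quasi-periodic invariant torus for all $\varepsilon$ outside a set whose measure vanishes to infinite order at $0$. Nothing is assumed about the multipliers of the cycle or about how the higher order terms unfold it, and the cycle need not be isolated. For planar equations we also bound the number of tori, describe all nearby orbits, and give necessary and sufficient conditions for the averaged functions to force a torus. Neither the exceptional set nor the finiteness of the multiplicity can be dropped.

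## 1. Introduction and statement of the main results

A hyperbolic limit cycle of the averaged equation of a periodically forced system gives rise to an invariant torus. For first order averaging this is due to Krylov, Bogoliubov, and Mitropolsky [1] and to Hale [9]. Novaes and Pereira [13] proved it for the first non-vanishing averaged function of any order, and showed that the flow on the torus is quasi-periodic for a set of parameters of positive measure. Normal hyperbolicity of the torus is studied in [16], and attracting normally hyperbolic tori of any dimension in [15]. These results yield lower bounds in a version of Hilbert's 16th problem for tori [14].

All of them require hyperbolicity. The parallel theory for periodic solutions does not. There, a zero of the averaged function with nonzero Brouwer degree suffices [3, 10], and manifolds of zeros are treated with bifurcation functions [4]. For tori the invariance equation has small divisors, and we shall see that the naive analogue of the degree theorem is false.

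This paper develops the corresponding theory for equations in the standard form

$$\dot x=\varepsilon F(t,x,\varepsilon),\qquad (t,x,\varepsilon)\in\mathbb T\times D\times[0,\varepsilon_0].\tag{1}$$

Here $\mathbb T=\mathbb R/\mathbb Z$, the set $D\subset\mathbb R^n$ is open, $n\ge2$, and $F$ is smooth, that is, of class $C^\infty$. Invariant tori are two-dimensional and lie in the extended phase space $\mathbb T\times D$.

### 1.1. Averaged functions and formal cycles

A function depending smoothly on a parameter $\varepsilon\ge0$ is *flat* if it vanishes with all its derivatives at $\varepsilon=0$. The symbol $O(\varepsilon^\infty)$ means $O(\varepsilon^L)$ for every $L$.

Apply the averaging theorem [20, Lemma 2.9.1] at every order and sum by Borel's lemma. After shrinking $D$ and $\varepsilon_0$, we obtain a smooth periodic change of variables $x=U(t,z,\varepsilon)=z+O(\varepsilon)$ that transforms (1) into

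$$\dot z=\varepsilon^\ell G(z,\varepsilon)+R(t,z,\varepsilon),\qquad \varepsilon^\ell G\sim\sum_{i\ge\ell}\varepsilon^i\mathbf g_i,\qquad R\text{ flat}.\tag{2}$$

The $\mathbf g_i$ are the (stroboscopic) *averaged functions*, $\mathbf g_\ell$ is the first one that does not vanish identically, and $\dot z=\mathbf g_\ell(z)$ is the *guiding system*.

Let $\Gamma$ be a periodic orbit of the guiding system with period $\omega$. Parameterize it by $\varphi:\mathbb T\to\Gamma$, so that $\varphi(t/\omega)$ is a solution. Let $\Sigma$ be a transversal section through $\varphi(0)$, with coordinates $y\in\mathbb R^m$, $m=n-1$, centered at that point. Denote by $\Pi(y,\varepsilon)$ and $P(y,\varepsilon)$ the return map and the return time of the autonomous field $G(\cdot,\varepsilon)$, and put

$$\Delta(y,\varepsilon)=\Pi(y,\varepsilon)-y\sim\sum_{j\ge0}\varepsilon^j\Delta_j(y).$$

The function $\Delta_j$ depends only on $\mathbf g_\ell,\dots,\mathbf g_{\ell+j}$.

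**Definition 1.** The orbit $\Gamma$ has *finite type* if, for some $j\ge0$, the functions $\Delta_0,\dots,\Delta_{j-1}$ vanish near $0$ and $\dim\mathbb R[[y]]/(\Delta_j)<\infty$. This dimension is the *multiplicity* of $\Gamma$. The local Brouwer degree of $\Delta_j$ at $0$ is its *index*.

For $j=0$ the orbit is an isolated cycle, and hyperbolic cycles have multiplicity one. For $j\ge1$ it lies in a continuum of periodic orbits, and $\Delta_j$ is the first non-vanishing bifurcation function. If $n=2$ and the data are analytic, then $\Gamma$ has finite type unless all the $\Delta_j$ vanish identically.

**Definition 2.** A *formal cycle* of $\Gamma$ is a real power series in $\mu=\varepsilon^{1/q}$, for some integer $q\geq1$, that has no constant term and solves $\Delta=0$ formally. Represent it by a smooth function $y(\mu)$, so that $\Delta(y(\mu),\mu^q)$ is flat.

a) Its *multiplicity* is the dimension, over $\mathbb K=\mathbb R((\mu))$, of the quotient of $\mathbb K[[w]]$ by the Taylor series of the components of $\Delta(y(\mu)+w,\mu^q)$.

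b) If the multiplicity is finite, its *index* is the degree of $\Delta(\cdot,\mu^q)$ on the ball $|y-y(\mu)|\le\mu^a$, for $a$ large and $\mu$ small (see Lemma 2).

c) It is *hyperbolic* if, for some $b$ and all small $\mu$, the eigenvalues of $D_y\Pi(y(\mu),\mu^q)$ are at distance at least $\mu^b$ from the unit circle.

These notions depend only on the averaged functions. If $n=2$, nonzero index means odd multiplicity, and hyperbolicity means multiplicity one.

**Definition 3.** A measurable set $E\subset(0,\varepsilon_0]$ is *thick* if $\operatorname{Leb}((0,s]\setminus E)=O(s^\infty)$ as $s\to0$.

Thickness is preserved by finite intersections and by the substitution $\varepsilon=\mu^q$.

### 1.2. Statement of the main theorems

**Theorem A.** *Suppose that $\Gamma$ has finite type and nonzero index or, more generally, that it has a formal cycle of finite multiplicity and nonzero index. Then there is a thick set $E$ such that the following hold for $\varepsilon\in E$.*

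a) ***Existence and regularity.*** *Equation (1) has a smooth embedded invariant torus $\{(t,\mathcal F_\varepsilon(t,\theta)):(t,\theta)\in\mathbb T^2\}$.*

b) ***Convergence.*** *$\mathcal F_\varepsilon(t,\theta)\to\varphi(\theta)$ in $C^\infty(\mathbb T^2)$ as $\varepsilon\to0$ in $E$.*

c) ***Dynamics.*** *There is a Diophantine number $\rho=\varepsilon^\ell(1/\omega+o(1))$ such that $t\mapsto\mathcal F_\varepsilon(t,\theta+\rho t)$ solves (1) for every $\theta$.*

*If $\Gamma$ has a hyperbolic formal cycle, then (1) has an invariant torus of class $C^1$ for every small $\varepsilon>0$, and this torus converges to $\mathbb T\times\Gamma$ in the Hausdorff distance.*

In particular, every stable or unstable limit cycle of an analytic planar guiding system produces invariant tori, however degenerate it is and whatever the higher order terms are.

The planar case is the one that arises from three-dimensional vector fields. There we can describe the whole dynamics near $\Gamma$.

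**Theorem B.** *Let $n=2$, and let $\Gamma$ have finite type and multiplicity $\kappa$. There are a neighborhood $V$ of $\Gamma$ and a thick set $E$ such that the following hold for $\varepsilon\in E$.*

a) ***Number.*** *Equation (1) has at most $\kappa$ invariant tori in $\mathbb T\times V$, and at least as many as there are formal cycles of odd multiplicity. Each of them satisfies a)–c) of Theorem A.*

b) ***Limit sets.*** *Every solution that stays in $V$ for all positive (or all negative) times converges to one of these tori.*

We can also say exactly when the averaged functions force a torus.

**Theorem C.** *Let $n=2$, let $\Gamma$ have finite type, and let $V$ be a sufficiently small neighborhood of $\Gamma$. Let $\mathcal C$ be the class of all equations (1) with the given averaged functions near $\Gamma$.*

a) *If $\Gamma$ has a formal cycle of odd multiplicity, every equation in $\mathcal C$ has a smooth invariant torus in $\mathbb T\times V$ for a thick set of $\varepsilon$. Otherwise, some equation in $\mathcal C$ has no invariant torus there for any small $\varepsilon$.*

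b) *If $\Gamma$ has a formal cycle of multiplicity one, every equation in $\mathcal C$ has a $C^1$ invariant torus in $\mathbb T\times V$ for all small $\varepsilon$. Otherwise, some equation in $\mathcal C$ has no $C^1$ invariant torus there along a sequence $\varepsilon\to0$.*

Statement b), applied to $\dot\theta=\varepsilon$, $\dot y=-\varepsilon y^3$, shows that the exceptional set in Theorem A cannot be removed. Finite multiplicity is needed as well.

**Proposition 1.** *There is a planar equation (1) whose guiding system has an asymptotically stable limit cycle, and which has no $C^1$ invariant torus for a set of $\varepsilon$ of density one at $0$.*

**Remark 1.** The closest earlier work is Chenciner's study [5] of the generic two-parameter unfolding of a degenerate Neimark–Sacker bifurcation. Using Rüssmann's translated curves [18], he showed that the map behaves like its normal form on a Cantor set of parameters, and that resonances destroy this picture. Section 4 owes its idea to that work.

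Quasi-periodic bifurcation theory [2, 22] treats higher degeneracies with Moser's modifying terms [11], in families with enough parameters to unfold them. Degree arguments appear in KAM theory in [23], and fractional power series in [7]. Tong, Qin, and Li [21] recently used formal Puiseux branches and characteristic polynomials to find resonant tori of prescribed frequency in analytic Hamiltonian systems. Hyperbolicity determined by a finite jet goes back to [12], and sublevel estimates for determinants and resultants are a standard tool [6, 17].

In our setting $\varepsilon$ is the only parameter, and the family may remain degenerate to infinite order in $\varepsilon$. The zeros of the bifurcation equation then need not depend differentiably on $\varepsilon$, so the usual exclusion of resonances does not apply. The new step is to eliminate the unknown zero with the Malgrange preparation theorem. This gives resultants that are smooth in the parameter. Outside their small values, the error of the KAM construction is bounded everywhere by a small multiple of the displacement (Lemma 1).

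**Remark 2.** We assume $C^\infty$ data, whereas [13] allows finite regularity. We prove necessary conditions only for $n=2$. We do not know whether finite multiplicity can be dropped for analytic equations when $n\ge3$.

### 1.3. Application: a totally degenerate cycle in dimension four

Fix an integer $k\ge2$. Put $I_1=x^2+y^2-1$ and $I_2=u^2+v^2-1$, and define real polynomials by $Q_1+iQ_2=(I_1+iI_2)^k$. Consider

$$\begin{aligned}\dot x&=-y+\varepsilon xQ_1+\varepsilon^2h_1,&\dot u&=\varepsilon(-v+uQ_2)+\varepsilon^2h_3,\\ \dot y&=x+\varepsilon yQ_1+\varepsilon^2h_2,&\dot v&=\varepsilon(u+vQ_2)+\varepsilon^2h_4.\end{aligned}\tag{3}$$

**Proposition 2.** *For arbitrary smooth functions $h_i(x,y,u,v,\varepsilon)$ and a thick set of $\varepsilon$, system (3) has a smooth invariant torus converging to $\mathbb S^1\times\mathbb S^1$ as $\varepsilon\to0$.*

All the multipliers of the guiding cycle equal $1$, so the results of [1, 9, 13, 15, 16] do not apply.

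Section 2 proves the key lemma, using a KAM statement whose proof is in the Appendix. Theorem A is proved in Section 3, Theorems B and C and Proposition 1 in Section 4, and Proposition 2 in Section 5. All estimates are for small values of the parameter.

## 2. Fundamental Lemma

For small $\mu>0$, consider maps of $\mathbb T\times\{\xi\in\mathbb R^m:|\xi|\le3\}$, always lifted to $t\in\mathbb R$, of the form

$$f(t,\xi)=\big(t+\sigma(\mu)+A(\xi,\mu),\ \xi+\Phi^0(\xi,\mu)\big)+r(t,\xi,\mu).\tag{4}$$

We assume the following.

i) $A$, $\Phi^0$, and $r$ are smooth for $\mu\ge0$, the function $r$ is flat, and $I+D_\xi\Phi^0(\xi,0)$ is invertible.

ii) $\sigma(\mu)=\mu^{-\lambda}\sigma_0(\mu)$, where $\lambda\ge1$ is an integer, $\sigma_0$ is smooth, and $\sigma_0(0)>0$.

iii) There are integers $B\ge0$ and $\kappa\ge1$ and a smooth matrix $\mathsf h(\xi,\mu)$ such that $\mu^{-B}\mathsf h\Phi^0$ is smooth for $\mu\geq 0$ and equals $(\xi_1^\kappa,\dots,\xi_m^\kappa)$ at $\mu=0$.

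**Lemma 1.** *There are a thick set $E$ and, for $\mu\in E$, smooth maps $K(t,c)$, $\alpha(c)$, $\Phi(c)$, defined for $t\in\mathbb T$ and $|c|\le2$, with the following properties.*

a) *$K-\mathrm{id}$, $\alpha-\sigma-A$, and $\Phi-\Phi^0$ are $O(\mu^\infty)$ in every $C^k$ norm.*

b) *The error*
$$e(t,c)=f(K(t,c))-K(t+\alpha(c),c)-(0,\Phi(c))\tag{5}$$
*satisfies $|e(t,c)|\le\mu|\Phi(c)|$ for all $t$ and $c$.*

c) *If $\Phi(c)=0$, then $\alpha(c)$ is Diophantine.*

The proof uses two tools. In the first, functions that are smooth for $\mu\ge0$ are extended smoothly to $\mu<0$.

**Theorem 1** (Malgrange, see [8, Chapter IV]). *Let $H(c,\mu)$ be a smooth germ at $0\in\mathbb R^m\times\mathbb R$ with values in $\mathbb R^m$. Let polynomials $e_1=1,e_2,\dots,e_s$ form a basis of $\mathbb R[[c]]/(H(\cdot,0))$. Then every smooth germ is congruent, modulo the components of $H$, to $\sum_ia_i(\mu)e_i(c)$ with smooth $a_i$.*

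For an invertible $n\times n$ matrix $M$, let $\mathrm{Ad}_MY=MYM^{-1}$. Let $\mathcal M=M\oplus\mathrm{Ad}_M$, a matrix of size $d=n+n^2$, and put

$$D_k(\alpha,M)=\det\big(e^{2\pi ik\alpha}I-\mathcal M\big).$$

Let $\mathcal J$ be the union of the intervals $[2^{-i-1},2^{-i}]$ over all even $i$, or over all odd $i$.

**Proposition 3.** *Assume* i) *and* ii)*, and fix $N',\tau\ge1$. There are functions $K(t,c,\mu)$, $\alpha(c,\mu)$, $\Phi(c,\mu)$, and $M(c,\mu)$ that differ by flat functions from*

$$(t,c),\qquad\sigma+A,\qquad\Phi^0,\qquad\begin{pmatrix}1&D_\xi A\\0&I+D_\xi\Phi^0\end{pmatrix},$$

*respectively, and have the following property. Let $\mu\in\mathcal J$ be small, $|c|\le2$, and $Q\in\{1,2,\dots,\infty\}$. If*

$$|D_k(\alpha,M)|\ge\mu^{N'}k^{-\tau}\qquad\text{for }1\le k<Q,\tag{6}$$

*then the error (5) satisfies $|e(t,c)|\le C_L(\mu/Q)^L$ for every $L$, with $C_L$ independent of $t,c,\mu,Q$. In particular, $e=0$ if $Q=\infty$.*

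**Proof of Lemma 1.** Put $S=d\kappa^m$ and fix $N\ge1$. Apply Proposition 3 with $N'=(NS+1)d$ and $\tau=3Sd$, treating the two choices of $\mathcal J$ separately. The functions

$$\tilde A=\alpha-\sigma,\qquad H=\mu^{-B}\mathsf h\Phi$$

are smooth up to $\mu=0$, and $H(c,0)=(c_1^\kappa,\dots,c_m^\kappa)$. Let $\delta_k(c,\mu)$ be the distance from $e^{2\pi ik\alpha}$ to the spectrum of $\mathcal M$.

*Step 1: elimination of $c$.* Near $(c,\mu)=(0,0)$, write $\mathcal M=\exp(2\pi i\mathcal B)$ with $\mathcal B$ a smooth complex matrix. Let $\mathbf m(c)$ be the vector of the $\kappa^m$ monomials of degree less than $\kappa$ in each variable. One of its entries is $1$.

Let $X(c,\mu)$ be a smooth $d\times d$ matrix. Applying Theorem 1 to the entries of $X$ multiplied by these monomials gives a smooth $S\times S$ matrix $X^\sharp(\mu)$ such that, near $(0,0)$,

$$(Xx)\otimes\mathbf m(c)=X^\sharp(\mu)\big(x\otimes\mathbf m(c)\big)+O(|H|\,|x|),\qquad x\in\mathbb C^d.\tag{7}$$

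For integers $k\ge1$ and $l$, define

$$R_{k,l}(\mu)=\det\Big(\big(\sigma(\mu)-l/k\big)I+(\tilde AI)^\sharp(\mu)-k^{-1}\mathcal B^\sharp(\mu)\Big).$$

For $(c,\mu)$ near $(0,0)$ and any $k$, there are an eigenvalue $\beta$ of $\mathcal B$ and an integer $l$ with $|k\alpha-l-\beta|\le C\delta_k$. Then $|\sigma-l/k|\le C_1$ for a constant $C_1$.

Let $x$ be a unit eigenvector for $\beta$. By (7), the matrix defining $R_{k,l}$ maps $x\otimes\mathbf m(c)$, which has norm at least $1$, to a vector of norm $O(\delta_k+|H|)$. This matrix is bounded, so

$$|R_{k,l}(\mu)|\le C\big(\delta_k(c,\mu)+|H(c,\mu)|\big).\tag{8}$$

*Step 2: exclusion of parameters.* Let $E_N$ be the set of $\mu$ such that $|R_{k,l}(\mu)|\ge\mu^{NS}k^{-3S}$ whenever $|\sigma(\mu)-l/k|\le C_1$.

Use $\sigma$ as the independent variable. By ii), $d/d\sigma$ equals $\mu^{\lambda+1}d/d\mu$ times a smooth non-vanishing function of $\mu$. Hence every $\sigma$-derivative of positive order of a smooth function of $\mu$ is $O(\mu^2)$.

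Now $R_{k,l}$ is a monic polynomial of degree $S$ in $\sigma-l/k$, whose coefficients are smooth in $\mu$, uniformly in $k$. Therefore

$$\frac{d^SR_{k,l}}{d\sigma^S}=S!+O(\mu^2)\qquad\text{when }|\sigma-l/k|\le C_1.$$

If a real function on an interval satisfies $|\phi^{(S)}|\ge1/2$, then $\{|\phi|\le\eta\}$ has measure at most $C_S\eta^{1/S}$ [17]. Apply this to $\operatorname{Re}R_{k,l}$ for $\mu\in[\nu/2,\nu]$. Each pair $(k,l)$ excludes a set of $\sigma$-measure $O(\nu^Nk^{-3})$.

For each $k$ there are $O(k\nu^{-\lambda})$ relevant values of $l$, and $|d\mu/d\sigma|=O(\nu^{\lambda+1})$. So the excluded values of $\mu$ in $[\nu/2,\nu]$ have measure $O(\nu^{N+1})$. Summing over dyadic intervals gives $\operatorname{Leb}((0,s]\setminus E_N)\le s^N$ for small $s$.

*Step 3: the error is dominated by the displacement.* Let $\mu\in E_N$ be small. For all $k\ge1$ and $|c|\le2$,

$$\max\{\delta_k,|H|\}\ge\mu^{NS+1}k^{-3S}.\tag{9}$$

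Near $c=0$ this follows from (8). Elsewhere $|H|$ is bounded below.

Fix $c$. If (6) holds for all $k$, then $e=0$. Otherwise, let $Q$ be the least $k$ for which it fails. Since $|D_Q|\ge\delta_Q^d$, we have $\delta_Q<\mu^{NS+1}Q^{-3S}$. By (9),

$$|\Phi(c)|\ge C^{-1}\mu^B|H|\ge C^{-1}\mu^{B+NS+1}Q^{-3S}.$$

Proposition 3, with a fixed large $L$, now gives $|e|\le\mu|\Phi(c)|$. This is b).

If $\Phi(c)=0$, then $H=0$, and (9) bounds every $\delta_k$ from below. As $1$ is an eigenvalue of $\mathrm{Ad}_M$, this is c).

*Step 4: conclusion.* Choose $\mu_N\downarrow0$, with $\mu_1\le1/2$, so that the conclusions of Steps 2 and 3 hold below $\mu_N$ and the $C^N$ norms in a) are at most $\mu^N$ there. Put $E=\bigcup_NE_N\cap(\mu_{N+1},\mu_N]$, and on the $N$-th piece use the maps constructed for $N$. Then a) holds. For $s\le\mu_N$ we have $\operatorname{Leb}((0,s]\setminus E)\le\sum_{i\ge N}s^i\le2s^N$, so $E$ is thick. ∎

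## 3. Proof of Theorem A

### 3.1. Formal cycles

**Lemma 2.**

a) *If a formal cycle $y(\mu)$ has finite multiplicity $\kappa$, there are an integer $b\ge0$ and a smooth matrix $h(w,\mu)$ such that*
$$h(w,\mu)\,\Delta(y(\mu)+w,\mu^q)=\mu^b(w_1^\kappa,\dots,w_m^\kappa)+\mathcal R(w,\mu)+\text{flat},\tag{10}$$
*where $\mathcal R$ is smooth and vanishes to order $\kappa+1$ on $w=0$. Its index is well defined.*

b) *Let $\Gamma$ have finite type and multiplicity $\kappa$. Then it has finitely many formal cycles $y^i(\mu)$, and they have finite multiplicities $\kappa_i$. There is $\delta_0>0$ such that, for each $a$, there is $C$ with*
$$|\Delta(y,\mu^q)|\ge\mu^C\qquad\text{if }|y|\le\delta_0\text{ and }|y-y^i(\mu)|\ge\mu^a\text{ for all }i.\tag{11}$$
*The index of $\Gamma$ is the sum of the indices of the $y^i$. If $n=2$, then $\sum_i\kappa_i\le\kappa$.*

**Proof.** a) In a local algebra of dimension $\kappa$, the $\kappa$-th power of the maximal ideal is zero. So each $w_i^\kappa$ is a combination, over $\mathbb K[[w]]$, of the components of $\Delta(y(\mu)+w,\mu^q)$. Truncate the coefficients at degree $\kappa$ in $w$, clear denominators with a power $\mu^b$, and choose smooth representatives. Taylor's formula in $w$ gives (10).

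For $a'>a>b$, it follows that $|\Delta|\ge C^{-1}\mu^b|w|^\kappa$ on $\mu^{a'}\le|w|\le\mu^a$. Hence the degree in Definition 2 does not depend on $a>b$, on small $\mu$, or on flat changes of the data.

b) Write $\Delta=\varepsilon^j\Psi$, with $\Psi$ smooth and $\Psi(\cdot,0)=\Delta_j$. The case $\kappa=0$ is trivial. Otherwise, Theorem 1 represents multiplication by the coordinate $y_i$, modulo $\Psi$, by a $\kappa\times\kappa$ matrix that is smooth in $\varepsilon$ and nilpotent at $\varepsilon=0$. Its characteristic polynomial $p_i(y_i,\varepsilon)$ lies in the ideal generated by the components of $\Psi$, on a neighborhood of $\{|y|\le\delta_0,\ \varepsilon=0\}$ for some $\delta_0>0$.

By Puiseux's theorem, for a suitable $q$,

$$p_i(y_i,\mu^q)=\prod_{k=1}^\kappa\big(y_i-\zeta_{ik}(\mu)\big)+\text{flat},$$

with smooth complex functions $\zeta_{ik}$ vanishing at $0$. If $|\Psi(y,\mu^q)|\le\mu^L$, then $y$ is within $O(\mu^{L/\kappa})$ of one of the finitely many vectors $\zeta=(\zeta_{1k_1},\dots,\zeta_{mk_m})$.

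For large $L$ this is impossible unless the Taylor series of $\zeta$ is real and solves $\Psi=0$ formally. Indeed, otherwise $|\operatorname{Im}\zeta|$ or $|\Psi(\operatorname{Re}\zeta,\mu^q)|$ is bounded below by a fixed power of $\mu$. This proves (11), and it shows that every formal cycle is one of the $\zeta$.

The ideal in Definition 2 a) contains the nonzero polynomials $p_i(\zeta_i+w_i)\in\mathbb K[w_i]$, so the multiplicities are finite. For $m=1$ they are at most the multiplicities of the corresponding roots of $p_1$, whose sum is at most $\kappa$. The statement on indices follows from (11) and the additivity of the degree. ∎

By Lemma 2 b), the first hypothesis of Theorem A is a special case of the second.

### 3.2. Change of variables

Start a solution of (2) at time $t$ and use the slow time $s$, so that the actual time is $t+\varepsilon^{-\ell}s$. The equation becomes

$$\frac{dz}{ds}=G(z,\varepsilon)+\varepsilon^{-\ell}R(t+\varepsilon^{-\ell}s,z,\varepsilon).$$

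For bounded $s$, the last term is a flat function of $(s,t,z,\varepsilon)$. By smooth dependence on parameters, the flow differs from that of $G$ by a flat function. Hence the return map of (2) to $\mathbb T\times\Sigma$ is

$$f(t,y)=\big(t+\varepsilon^{-\ell}P(y,\varepsilon),\ \Pi(y,\varepsilon)\big)+\text{flat}.\tag{12}$$

Given a formal cycle of finite multiplicity, take an integer $a>\max\{b,q\ell\}$ and put $y=y(\mu)+\mu^a\xi$. Then (12) takes the form (4), with

$$\sigma=\frac{P(y(\mu),\mu^q)}{\mu^{q\ell}},\qquad A=\frac{P(y(\mu)+\mu^a\xi,\mu^q)}{\mu^{q\ell}}-\sigma,\qquad\Phi^0=\frac{\Delta(y(\mu)+\mu^a\xi,\mu^q)}{\mu^a}.$$

The function $A$ is smooth because $a>q\ell$, and $\Phi^0$ is smooth because $\Delta(y(\mu),\mu^q)$ is flat. Also $I+D_\xi\Phi^0=D_y\Pi$ is invertible. So i) holds, and ii) holds with $\lambda=q\ell$. By (10), iii) holds with $\mathsf h=h(\mu^a\xi,\mu)$ and $B=b+a\kappa-a$.

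### 3.3. Existence, regularity, convergence, and dynamics

Suppose that the formal cycle has nonzero index, and let $\mu$ belong to the set given by Lemma 1. On $|c|=1$ we have $|\Phi^0|\ge C^{-1}\mu^B$, by iii), while $\Phi-\Phi^0=O(\mu^\infty)$. So $\Phi$ has the same nonzero degree as $\Phi^0$ on the unit ball, and it has a zero $c$ there. By Lemma 1,

$$f(K(\phi,c))=K(\phi+\alpha,c),\qquad\phi\in\mathbb R,\tag{13}$$

with $\alpha=\alpha(c)$ Diophantine.

Consider the solution of (2) that passes through the point $K(\phi,c)\in\mathbb R\times\Sigma$, and let $Z(\phi,s)$ be its value at time $\phi+s$. Periodicity of the equation and (13) give

$$Z(\phi+1,s)=Z(\phi,s),\qquad Z(\phi,s+\alpha)=Z(\phi+\alpha,s).$$

Therefore

$$\mathcal F_\varepsilon(t,\theta)=U\big(t,Z(t-\alpha\theta,\alpha\theta),\varepsilon\big)$$

is smooth and $1$-periodic in both variables. With $\rho=1/\alpha$, the function

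$$\mathcal F_\varepsilon(t,\theta+\rho t)=U\big(t,Z(-\alpha\theta,\alpha\theta+t),\varepsilon\big)$$

solves (1). The number $\rho$ is Diophantine, and $\varepsilon^\ell\alpha\to\omega$. This proves c).

Let $0\le\theta\le1$. By Lemma 1 a) and Section 3.2, $Z(t-\alpha\theta,\alpha\theta)$ differs by $O(\mu^\infty)$, in every $C^k$ norm, from the time-$\varepsilon^\ell\alpha\theta$ image of $y(\mu)+\mu^ac$ under the flow of $G$. Indeed, differentiation in $\theta$ costs only powers of $\mu^{-1}$. This image converges to $\varphi(\theta)$ in $C^\infty$, which proves b). In particular, $(t,\theta)\mapsto(t,\mathcal F_\varepsilon(t,\theta))$ is an embedding for small $\varepsilon$, which proves a).

### 3.4. Hyperbolic formal cycles

Let $y(\mu)$ be hyperbolic with exponent $b$, and put $M=D_y\Pi(y(\mu),\mu^q)$. Rescaling as in Section 3.2, we get, for $|\xi|\le1$,

$$f(t,\xi)=\big(t+\sigma+f_1(t,\xi),\ M\xi+f_2(t,\xi)\big),\qquad\|f_1\|_{C^1}+\|f_2\|_{C^1}=O(\mu^{a-q\ell}).$$

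Put $\vartheta=\mu^b/8$ and

$$\mathsf G_j=\frac1{2\pi i}\oint_{|\zeta|=1}\zeta^j(\zeta I-M)^{-1}d\zeta.$$

Moving the contour to $|\zeta|=e^{\pm2\vartheta}$ gives $\|\mathsf G_j\|\le C\mu^{-bm}e^{-2\vartheta|j|}$. Moreover, $\mathsf G_{j+1}-M\mathsf G_j$ equals $I$ for $j=-1$ and vanishes otherwise. So the orbits $(t_j,\xi_j)_{j\in\mathbb Z}$ with $t_0=t$ and $\sup_j|\xi_j|\le1$ are the solutions of

$$t_j=t+j\sigma+\sum_{i=0}^{j-1}f_1(t_i,\xi_i),\qquad\xi_j=\sum_{i\in\mathbb Z}\mathsf G_{j-1-i}f_2(t_i,\xi_i),\tag{14}$$

where the first sum means $-\sum_{i=j}^{-1}$ for $j<0$.

Use the distance $\sup_je^{-\vartheta|j|}(|t_j-t_j'|+|\xi_j-\xi_j'|)$ on the sequences with $|\xi_j|\le1$ that are at finite distance from $(j\sigma,0)$. For $a>q\ell+b(m+1)$, the right side of (14) maps this space into itself with Lipschitz constant $O(\mu^{a-q\ell-b(m+1)})<1/2$. So there is a unique solution, and it is Lipschitz in $t$. By uniqueness, $t\mapsto\xi_0(t)$ is periodic and its graph is invariant.

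Any termwise limit of difference quotients in $t$ is $O(e^{\vartheta|j|})$ and solves the linearization of (14), by dominated convergence. The same contraction estimate shows that this linear system has only one such solution. Hence $\xi_0$ is differentiable, and the same argument shows that its derivative is continuous. The orbits of the flow through this graph form the required $C^1$ torus. Theorem A is proved. ∎

## 4. Planar equations

### 4.1. Proof of Theorem B

Take $\delta_0$ and the $y^i$ from Lemma 2 b). Choose $V$ so thin that solutions staying in $V$ cross $\mathbb T\times\{|y|\le\delta_0/2\}$ at each turn. Choose $a$ so large that the intervals $|y-y^i(\mu)|\le3\mu^a$ are disjoint. Apply Lemma 1 in each of them, and let $E$ be the intersection of the resulting thick sets.

In the $i$-th interval, $\mu^{-B}\mathsf h\Phi$ converges to $c^{\kappa_i}$ in $C^{\kappa_i}$. By Rolle's theorem, $\Phi$ has at most $\kappa_i$ zeros. It has at least one if $\kappa_i$ is odd. By Section 3.3, each zero gives a torus satisfying a)–c) of Theorem A. There are at most $\sum\kappa_i\le\kappa$ of these tori.

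Cut off each map $K-\mathrm{id}$ between $|c|=3/2$ and $|c|=2$. This gives a diffeomorphism $\mathcal K$ of the annulus that is $O(\mu^\infty)$-close to the identity in $C^1$. Let $\mathcal Y$ be the second component of $\mathcal K^{-1}$. We claim that $\mathcal Y\circ f-\mathcal Y$ vanishes only on the invariant circles just found.

Take $C\ge a+1$ as in (11). Where $|\Delta|\ge\mu^C$, the claim is clear from (12), since corrections of size $O(\mu^\infty)$ cannot cancel $\Delta$. Any other point has $|c|\le1$ in one of the intervals, and $\Phi(c)=O(\mu)$ there. By Lemma 1 a) and b),

$$f(K(t,c))=K\big(t+\alpha(c),\,c+\Phi(c)\big)+O(\mu|\Phi(c)|).$$

So $\mathcal Y\circ f-\mathcal Y=\mu^a\Phi(c)(1+O(\mu))$ at this point, which proves the claim.

Since $\partial_y\Pi>0$, the map $f$ preserves each side of each invariant circle. Hence $\mathcal Y$ is monotone along any forward or backward orbit that stays in the annulus. Its limit points satisfy $\mathcal Y\circ f=\mathcal Y$, so the orbit converges to one of the circles. This proves b).

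Finally, any invariant torus in $\mathbb T\times V$ contains a limit set. It therefore contains one of the minimal tori found above, and by invariance of domain it coincides with that torus. This proves a). ∎

### 4.2. Destruction of tori by a resonance

**Lemma 3.** *Let $k\ge1$ and $l$ be coprime integers, and consider*

$$\dot\theta=\Omega(y),\qquad\dot y=v(y)+\eta\sin2\pi(k\theta-lt),$$

*with $\theta\in\mathbb T$ and $y$ in an interval. Suppose that $w=k\Omega-l$ and $v$ vanish only at $y_0$, that both change sign there, and that*

$$0<2\pi\eta|w'(y_0)|-\tfrac14v'(y_0)^2<\pi^2/k^2.\tag{15}$$

*Then the limit set of every relatively compact half-orbit is one of two periodic orbits of period $k$. Neither of them has a homoclinic orbit, and one of them lies on no $C^1$ invariant surface. In particular, there is no $C^1$ invariant torus.*

**Proof.** With $\psi=k\theta-lt\in\mathbb T$, the system becomes $\dot\psi=w(y)$, $\dot y=v(y)+\eta\sin2\pi\psi$. The function

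$$\mathcal H=\int_{y_0}^yw+\frac\eta{2\pi}\cos2\pi\psi$$

satisfies $\dot{\mathcal H}=wv$, which has constant sign and vanishes only for $y=y_0$. By LaSalle's principle, the limit sets are the two periodic orbits $y=y_0$, $\psi\in\{0,1/2\}$. The function $\mathcal H$ is strictly monotone along every other solution, so there is no homoclinic orbit.

One of the two orbits has exponents

$$\tfrac12v'(y_0)\pm i\sqrt{2\pi\eta|w'(y_0)|-\tfrac14v'(y_0)^2}.$$

By (15), its multipliers are not real. A $C^1$ invariant surface through it would be transversal to $\{t=0\}$, and would give a line invariant under the derivative of the time-$k$ map. This is impossible.

So a $C^1$ invariant torus would consist of the other periodic orbit and of orbits homoclinic to it, which is also impossible. ∎

**Proof of Theorem C.** The positive statements follow from Theorem A.

For the negative ones, start from the autonomous equation $\dot z=\varepsilon^\ell G(z,\varepsilon)$. It belongs to $\mathcal C$, and so do its flat perturbations. Any flat change of $\Delta$ supported near $y=0$ is realized by a flat change of $G$ in a flow box. Note also that a flat function of $\mu$ is a flat function of $\varepsilon$.

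Let $\chi\ge0$ be a bump function supported in $[-2,2]$ and equal to $1$ on $[-1,1]$, and put $\chi_i=\chi((y-y^i(\mu))/\mu^a)$. The Taylor polynomial of $\Delta$ of degree $\kappa_i-1$ at $y^i(\mu)$ has flat coefficients. Subtract from $\Delta$ its product with $\chi_i$, for every $i$. By (10), (11), and Rolle's theorem, the new displacement vanishes exactly at the points $y^i(\mu)$, with multiplicities $\kappa_i$.

For each even $\kappa_i$, add $\pm e^{-1/\mu}\chi_i$, using the sign of the displacement near $y^i$. This removes that zero. If all the $\kappa_i$ are even, no zero remains and no solution stays in $V$. This proves a).

For b), the remaining cycles have odd multiplicities $\kappa_i\ge3$. It suffices to show that, for each fixed small $\varepsilon$, some arbitrarily $C^\infty$-small $1$-periodic perturbation has no $C^1$ invariant torus in $\mathbb T\times V$. Indeed, we can then take a sequence $\varepsilon_j\to0$, cut off the $j$-th perturbation in $\varepsilon$ near $\varepsilon_j$, and choose the perturbations so small that their sum is flat.

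Fix $\varepsilon$. Near each cycle, average in the angle, order by order in the normal variable, and apply Borel's lemma. This gives coordinates in which $\dot\theta=\Omega(y)$ and $\dot y=v(y)$, up to terms vanishing to infinite order on $y=0$. Here $v$ has a zero of order $\kappa_i$. We make three changes, each arbitrarily small and supported in a thin annulus around the cycle.

1. Cut off the infinite order terms near $y=0$. This keeps $\dot y\ne0$ for small $y\ne0$.
2. Change $\Omega$ so that $\Omega(0)=l/k$ in lowest terms and $\Omega'(0)\ne0$, with different denominators $k$ for different cycles. Then choose $\delta$ so that the normal form is exact on $|y|\le2\delta$ and $k\Omega-l$ vanishes there only at $0$.
3. Add $\eta\chi(y/\delta)\sin2\pi(k\theta-lt)$ to $\dot y$. Take $\eta>0$ so small that (15) holds, which is possible since $v'(0)=0$, and that $\dot y\ne0$ for $\delta\le|y|\le2\delta$.

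Each annulus $|y|\le\delta$ is now positively or negatively invariant. Every limit set in $V$ lies in one of these annuli, and Lemma 3 applies in each of them.

All periodic orbits on an invariant $C^1$ torus have the same period, since its return map is an orientation-preserving circle homeomorphism. So such a torus contains periodic orbits from only one annulus, and by Lemma 3 only one such orbit. Its other orbits are homoclinic to this one, so they stay in that annulus. This contradicts Lemma 3. ∎

**Proof of Proposition 1.** Work on the annulus $\theta\in\mathbb T$, $|y|<1/2$. Put

$$v(y)=-ye^{-1/y^2},\qquad y_k(\varepsilon)=\frac1{k\varepsilon}-1.$$

Let $0\le\chi\le1$ be smooth, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Let $\beta_k(\varepsilon)$ be supported in $(1/(k+1),1/k)$ and equal to $1$ on all but a fraction $1/k$ of this interval, with each derivative bounded by a power of $k$. Consider $\dot\theta=\varepsilon(1+y)$ together with

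$$\dot y=\varepsilon v(y)+\varepsilon\sum_{k\ge10}\beta_k(\varepsilon)\Big[e^{-k}\sin2\pi(k\theta-t)-\chi(ky)\big(v(y)+e^{-k}(y-y_k)\big)\Big].$$

The sum is flat. So the guiding system is $\dot\theta=1+y$, $\dot y=v(y)$, and $y=0$ is an asymptotically stable limit cycle.

Where $\beta_k=1$, the system has the form in Lemma 3, with $l=1$, $y_0=y_k\in[0,1/k]$, $w=k\varepsilon(y-y_k)$, and $\eta=\varepsilon e^{-k}$. The autonomous part of $\dot y$ is

$$\varepsilon\big[(1-\chi(ky))v(y)-\chi(ky)e^{-k}(y-y_k)\big],$$

which has the sign of $y_k-y$. The quantity in (15) equals $\varepsilon^2(2\pi ke^{-k}-e^{-2k}/4)$, so (15) holds. Hence there is no $C^1$ invariant torus when some $\beta_k(\varepsilon)$ equals $1$, and this set of $\varepsilon$ has density one at $0$. ∎

## 5. Invariant torus in a 4D vector field

We prove Proposition 2. Near $\mathbb S^1\times\mathbb S^1$, take the polar angle of $(x,y)$, divided by $2\pi$, as the independent variable. Then (3) takes the form (1) with $n=3$ and $\ell=1$. If $\phi$ is the polar angle of $(u,v)$, the guiding system is, up to the factor $2\pi$,

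$$\dot\phi=1,\qquad\dot I=W(I):=\big(2(1+I_1)Q_1,\ 2(1+I_2)Q_2\big).$$

The return map of the cycle $I=0$ is the time-$2\pi$ map of the flow $\Theta^s$ of $W$. Since $\frac{d}{ds}\Theta^s=D\Theta^s\cdot W$,

$$\Delta_0(I)=\Big(\int_0^{2\pi}D\Theta^s(I)\,ds\Big)W(I).$$

The matrix in parentheses equals $2\pi$ times the identity at $I=0$, because $DW(0)=0$. So $\Delta_0$ generates the same ideal as $(Q_1,Q_2)$ and has the same local degree, namely $k$.

Over $\mathbb C$ this ideal is generated by $(I_1+iI_2)^k$ and $(I_1-iI_2)^k$, so the multiplicity is $k^2$. Theorem A applies. ∎

## Appendix. Proof of Proposition 3

We use a Newton scheme with analytic smoothing. Treat $\sigma\in\mathbb R$ as an independent parameter, and put $p=(\sigma,c,\mu)$. With $z=(t,\xi)$, write

$$f(z)=z+(\sigma,0)+g(z,\mu),\qquad g=g^0+r,\qquad g^0=(A,\Phi^0).$$

Extend $g^0$ and $r$ to all $\xi$ and $\mu$ with bounded derivatives, keeping $g^0$ independent of $t$ and $r$ flat on $\mu=0$.

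Work first on a single interval $[\nu/2,\nu]$ of $\mathcal J$, with $\nu$ small. Below, no constant depends on $\nu$, on $\sigma$, or on the step $j$.

**Smoothing.** Convolve in all the variables $(z,\mu)$, at scale $s$, with a real kernel whose Fourier transform is smooth, compactly supported, and equal to $1$ near $0$. This gives entire functions $g_s$ that are real for real arguments and periodic in $t$. They satisfy (see [19])

$$\Big|g_s(x+iy)-\sum_{|\beta|<L}\partial^\beta g(x)\frac{(iy)^\beta}{\beta!}\Big|\le C_Ls^L\qquad\text{for }|y|_\infty\le s,$$

and the same holds for all derivatives of $g$. Consequently, in every $C^k$ norm:

- $g_s$ is bounded on $|\operatorname{Im}|\le s$;
- $g_s-g_{s/8}=O(s^\infty)$ on $|\operatorname{Im}|\le s/8$;
- $g_s-g=O(s^\infty)$ for real arguments;
- $r_s=O(s^\infty)$ on $|\operatorname{Im}|\le s$, $|\mu|\le2s$.

Put

$$s_j=8^{-j}\nu,\qquad\gamma_j=s_j^{N'+2\tau+1},\qquad\varrho_j=s_j^{N'+2\tau+4},$$

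and let $f_j$ be the map $f$ with $g$ replaced by $g_{s_j}$.

**Inductive setting.** At step $j$ we have a real parameter set $\mathcal G_j$, its complex $\varrho_j$-neighborhood $\mathcal U_j$, and functions $K_j(t,p)$, $W_j(t,p)$, $\alpha_j(p)$, $\Phi_j(p)$, $M_j(p)$. The values of $W_j$ and $M_j$ are $n\times n$ matrices. These functions are holomorphic for $|\operatorname{Im}t|\le s_j/2$ and $p\in\mathcal U_j$, and real for real arguments. Both $K_j-(t,c)$ and $W_j$ are periodic in $t$. The initial values are

$$\mathcal G_0=\mathbb R\times\{|c|\le2\}\times[\nu/2,\nu],\qquad K_0=(t,c),\qquad W_0=I,$$
$$(\alpha_0-\sigma,\Phi_0)=g^0_{s_0}(c,\mu),\qquad M_0=I+D_zg^0_{s_0}(c,\mu).$$

We assume inductively that each function differs from its initial value by at most $\sum_{i<j}s_i\le2\nu$, together with its first derivatives. Then $M_j^{\pm1}$ and $W_j^{\pm1}$ are bounded, $|\operatorname{Im}\alpha_j|\le C\varrho_j$, and $|\operatorname{Im}K_j|_\infty\le s_j$.

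We drop the index $j$ on these functions, and a subscript $+$ denotes evaluation at $t+\alpha$. Define

$$e=f_j(K)-K_+-(0,\Phi),\qquad\tilde e=Df_j(K)W-W_+M.$$

Let $\epsilon_j$ be the supremum of $|e|+|\tilde e|$ for $|\operatorname{Im}t|\le s_j/4$ and $p\in\mathcal U_j$. The initial errors are $r_{s_0}$ and $D_zr_{s_0}$, so $\epsilon_0=O(\nu^\infty)$.

**One step.** Put

$$\mathcal G_{j+1}=\{p\in\mathcal G_j:\ |D_k(\alpha_j,M_j)|\ge\gamma_j\ \text{ for }1\le k\le s_j^{-2}\}.$$

For real $p$ we have $D_{-k}=\overline{D_k}$. On the complex $2\varrho_{j+1}$-neighborhood of $\mathcal G_{j+1}$, each $D_k$ with $|k|\le s_j^{-2}$ changes by at most $Cs_j^{-2}\varrho_{j+1}\le\gamma_j/2$. So, on this neighborhood and for $0<|k|\le s_j^{-2}$,

$$\|(e^{2\pi ik\alpha}-M)^{-1}\|+\|(e^{2\pi ik\alpha}-\mathrm{Ad}_M)^{-1}\|\le C/\gamma_j.\tag{16}$$

Let $T$ denote truncation to the Fourier modes $|k|\le s_j^{-2}$. Choose $(\delta\alpha,\delta\Phi)$ so that

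$$\mathsf b=W_+^{-1}\big(e-(\partial_tK)_+\,\delta\alpha-(0,\delta\Phi)\big)$$

has zero mean in $t$. This is a linear system whose matrix is $O(\nu)$-close to the identity. Using (16), solve $v_+-Mv=T\mathsf b$ with $v$ of zero mean, and put

$$K^*=K+Wv,\qquad\alpha^*=\alpha+\delta\alpha,\qquad\Phi^*=\Phi+\delta\Phi.$$

Next let $\tilde e^*=Df_j(K^*)W-W(t+\alpha^*)M$, and solve

$$Y_+M-MY+\delta M=T\big(W_+^{-1}\tilde e^*\big)$$

with $Y$ of zero mean. The mean of the right side determines $\delta M$. On the $k$-th mode the operator is $Y_k\mapsto\big((e^{2\pi ik\alpha}-\mathrm{Ad}_M)Y_k\big)M$, so (16) applies again. Put $W^*=W(I+Y)$ and $M^*=M+\delta M$. The starred functions $K^*,W^*,\alpha^*,\Phi^*,M^*$ are those of step $j+1$.

Each of these operations and each Cauchy estimate costs a fixed fraction of the width of the domain and a fixed power of $s_j$. Hence there is $C_0$ such that, if $\epsilon_j\le s_j^{C_0+1}$, all the increments and their first derivatives are at most $s_j^{-C_0}\epsilon_j$ for $|\operatorname{Im}t|\le s_{j+1}/2$ and $p\in\mathcal U_{j+1}$. This preserves the inductive assumption.

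Computed with $f_j$, and up to terms quadratic in the errors and increments, the two new errors are

$$W_+\big(\mathsf b+Mv-v_+\big)=W_+(1-T)\mathsf b$$

and

$$\tilde e^*+W_+\big(MY-Y_+M-\delta M\big)=W_+(1-T)\big(W_+^{-1}\tilde e^*\big).$$

On the smaller strip these Fourier tails are $O(s_j^{-C}e^{-1/(Cs_j)})$. Replacing $f_j$ by $f_{j+1}$ adds $O(s_j^\infty)$. After enlarging $C_0$, we obtain

$$\epsilon_{j+1}\le s_j^{-C_0}\epsilon_j^2+C_Ls_j^L\qquad\text{for every }L.\tag{17}$$

**Convergence.** For small $\nu$, induction in (17) gives $\epsilon_j\le s_j^{C_0+1}$ for all $j$, so the scheme continues indefinitely.

Then (17) yields $\epsilon_{j+1}\le s_j\epsilon_j+C_Ls_j^L$. Thus $x_j=\epsilon_j/s_j^L$ satisfies $x_{j+1}\le8^{L-j}x_j+8^LC_L$, and is bounded. Hence the errors and the increments at step $j$ are $O(s_j^\infty)$.

**Smooth extension.** Choose smooth functions $\chi_j(p)$ that equal $1$ on $\mathcal G_j$, are supported in its real $\varrho_j/2$-neighborhood, and have derivatives of order $i$ bounded by $C_i\varrho_j^{-i}$. Let $X$ stand for any of $K,\alpha,\Phi,M$, and let $X^0$ be its unperturbed value in the statement. Define

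$$X=X^0+\chi_0(X_0-X^0)+\sum_{j\ge0}\chi_{j+1}(X_{j+1}-X_j).$$

By Cauchy's estimates, the $j$-th term is $O(s_j^\infty)$ in every $C^k$ norm. So $X-X^0=O(\nu^\infty)$ in every $C^k$ norm. On $\mathcal G_j$ we have $X-X_j=O(s_j^\infty)$, and therefore the error (5) is $O(s_j^\infty)$ there.

The corrections $X-X^0$ for different intervals of $\mathcal J$ have disjoint supports, so their sum is flat. It remains flat after the substitution $\sigma=\sigma(\mu)$, since each derivative of $\sigma(\mu)$ is bounded by a power of $\mu^{-1}$.

**Conclusion.** Assume (6), and suppose that $p\in\mathcal G_j$ and $s_j^{-2}<Q$. For $1\le k\le s_j^{-2}$,

$$|D_k(\alpha,M)|\ge(\nu/2)^{N'}s_j^{2\tau}\ge2\gamma_j,\qquad|D_k(\alpha,M)-D_k(\alpha_j,M_j)|=O(s_j^\infty)\le\gamma_j.$$

So $p\in\mathcal G_{j+1}$.

If $Q=\infty$, then $p$ lies in every $\mathcal G_j$, and $e=0$. Otherwise $p\in\mathcal G_j$ for the first $j$ with $s_j^{-2}\ge Q$. For this $j$ we have $s_j^3\le2\mu/Q$, and hence $|e|\le C_L(\mu/Q)^L$ for every $L$. ∎
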